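\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rep}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{center}
{\huge Three Families in the $\Z_2\times\Z_2$ Brane World}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\centerline{\bf Abstract}
\vskip .3cm

Heterotic standard models with three families are known on ten of the 35 orbifold geometries with point group $\Z_2\times\Z_2$. We prove that the customary modular invariance conditions allow none on the other 25. We also show that these conditions are stronger than necessary. On five geometries, including the factorizable one, level matching at the fixed tori is by itself necessary and sufficient. The additional Wilson lines give a three-family standard model on an eleventh geometry, with a hidden $\text{E}_6$ and without massless fractional charges. The remaining 24 geometries stay excluded.

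\section{Introduction}

Toroidal orbifolds \cite{DHVW} are among the few compactifications of the heterotic string whose spectrum can be computed exactly. Their use in model building rests on Wilson lines \cite{INQ}, which break the gauge group and change the number of families. Modular invariance decides which Wilson lines are allowed. The conditions of \cite{IMNQ}, or stronger versions of them \cite{PRRV}, have been the input of the systematic model searches \cite{orbifolder}. We shall call them the \emph{customary conditions}.

For the point group $\Z_2\times\Z_2$, F\"orste, Nilles, Vaudrevange and Wingerter \cite{FNVW} developed a picture in which the families live on intersecting fixed tori. They classified the embeddings without Wilson lines and constructed three-family models with gauge groups $\text{SO}(10)$, $\text{SU}(5)$ and $\text{SU}(4)\times\text{SU}(2)^2$ on the factorizable torus. Non-factorizable tori were studied in \cite{FFT,FKOT,Manno}, and a standard model was obtained in \cite{Blaszczyk}. The geometries have been classified, and there are 35 of them \cite{DW,FRTV}. We use the labels of \cite{DW}.

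Computer searches \cite{NV,OPR,PV} have since explored this list. Table 4 of \cite{OPR} reports $\text{E}_8\times\text{E}_8'$ models with the standard model gauge group, three families and only vector-like exotics on ten of the geometries, all obeying the customary conditions. Many other geometries are known to give no chiral matter (see \cite{OPR} and references therein). Two cases are left open. The geometries (2-13) and (3-1)\footnote{These are $(4,1)$ and $(11,1)$ in the labelling of \cite{FRTV,OPR}.} have 12 and 6 net families in the standard embedding, but to our knowledge no three-family model has been found on either. A random search cannot tell whether such models are rare or impossible.

In this paper we settle the question. We consider supersymmetric orbifolds at generic radii, with the space group embedded by shifts and with arbitrary generalized discrete torsion. By a \emph{three-family model} we mean one whose gauge group contains $\text{SU}(3)\times\text{SU}(2)\times\text{U}(1)_Y$, the non-abelian factors being generated by roots, and whose chiral spectrum under this subgroup is three families. Grand unified models are thus included, and the normalization of hypercharge is free. Our results are the following.

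\begin{itemize}
\item[(A)] On the geometries (0-1), (1-6), (2-6), (2-13) and (3-1), a gauge embedding is consistent if and only if level matching holds at every fixed torus. This is strictly weaker than the customary conditions.
\item[(B)] On (3-1), every net multiplicity of every consistent model is even. On (2-13), the customary conditions force the net number of quark doublets to be even, $\pm1$ or $\pm5$. Both statements hold for $\text{E}_8\times\text{E}_8'$ and for $\text{Spin}(32)/\Z_2$.
\item[(C)] Among the embeddings admitted by (A) there is a three-family model on (2-13) whose visible gauge group is $\text{SU}(3)\times\text{SU}(2)\times\text{U}(1)^5$.
\end{itemize}

Hence \emph{exactly eleven of the 35 geometries admit a three-family model, and exactly ten do so under the customary conditions}, see table \ref{tab:result}. Existence on those ten is quoted from \cite{OPR}. All other entries are derived below.

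\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Geometry & Customary embeddings & All embeddings\\
\hline\hline
(0-1), (1-1), (1-6), (2-1), (2-3), & yes \cite{OPR} & yes\\
(2-6), (2-9), (3-3), (3-5), (4-1) & & \\
\hline
(2-13) & no & yes\\
\hline
(3-1) & no & no\\
\hline
23 with roto-translations & no & no\\
\hline
\end{tabular}
\end{center}
\caption{Existence of three-family models.}
\label{tab:result}
\end{table}

Several ideas behind the proofs come from earlier work. Orbifold consistency as the absence of a worldsheet anomaly goes back to \cite{Vafa,FV}. For recent accounts see \cite{CP,FLT}. That an anomaly can disappear when it is pulled back to a larger group is known from \cite{WWW,Tachikawa,RSV}. Here the larger group is the space group itself. The joint quantization of Wilson lines and the $B$-field in the Narain lattice is discussed in \cite{Mohaupt,GNV}. Counting chirality at common fixed points was done for the standard embedding in \cite{FKOT}, and local models at fixed points were used in \cite{Gmeiner}.

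Section \ref{sec:review} fixes the notation and states the consistency requirements without assuming the customary conditions. Section \ref{sec:wilson} proves (A), and section \ref{sec:counting} proves (B). The model (C) and its massless spectrum are given in section \ref{sec:model}. Section \ref{sec:outlook} describes what remains open.

\section{Review of $\Z_2\times\Z_2$ Orbifolds}
\label{sec:review}

\subsection{Geometry}

The point group $P=\{1,\theta_1,\theta_2,\theta_3\}$ acts on three complex planes. We let $\theta_i$ leave the $i$-th plane fixed and reverse the other two, with twist vectors
\begin{equation}
v_1=(0,\hf,-\hf),\qquad v_2=(\hf,0,-\hf),\qquad v_3=v_1+v_2 .
\end{equation}
Throughout, $\{i,j,k\}=\{1,2,3\}$. For an element $g$ of the space group $S$ we put $t_j(g)=1$ if $g$ reverses the $j$-th plane, and $t_j(g)=0$ otherwise. The elements of order two are those which have a fixed torus.

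There are twelve lattices $\Lambda$ \cite{DW,FRTV}. Each gives one split space group $S=\Lambda\rtimes P$. The other 23 space groups contain roto-translations which cannot be removed. Five of the lattices are sums of two kinds of blocks:
\begin{itemize}
\item $L_j$ has rank one and an integer coordinate $n$ along the $j$-th plane.
\item $M_i$ has rank two and integer coordinates $u$, $w$ along the planes $j$, $k$, subject to $u=w$ mod 2.
\end{itemize}
From the shift groups tabulated in \cite{DW} one reads off
\begin{equation}
\begin{array}{ll}
\text{(0-1)}:\ L_1^2\oplus L_2^2\oplus L_3^2,\qquad & \text{(1-6)}:\ M_3\oplus L_1\oplus L_2\oplus L_3^2,\\[2pt]
\text{(2-6)}:\ M_2\oplus M_3\oplus L_2\oplus L_3,\qquad & \text{(2-13)}:\ M_3^2\oplus L_3^2,\\[2pt]
\text{(3-1)}:\ M_1\oplus M_2\oplus M_3 . &
\end{array}
\label{eq:five}
\end{equation}
The first is the orbifold of \cite{FNVW}. Unless stated otherwise, $S$ is one of these five split groups.

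A block $L_j$ defines a character $y=n$ mod 2 of $S$, and a block $M_i$ defines a character $x=u$ mod 2. The commutator subgroup of $S$ consists of the translations with all coordinates even. Therefore the abelianization $S_{\rm ab}$ is a vector space over $\Z_2$. Its coordinates $\xi_a\in\{0,1\}$ are the exponents of $\theta_1$ and $\theta_2$ together with all the $y$'s and $x$'s.

\subsection{Consistency Conditions}

Let $\Gamma$ be the gauge lattice. The most general shift embedding is
\begin{equation}
V_g=\sum_a\xi_a(g)V_a,\qquad 2V_a\in\Gamma .
\end{equation}
The $V_a$ comprise the two shifts and the Wilson lines. We define $v_g$ in the same way, with $v_a=0$ for the Wilson lines. The matrix
\begin{equation}
G_{ab}=4\,(V_a\cdot V_b-v_a\cdot v_b)
\end{equation}
is integral with even diagonal, so we can write $G=K+K^T$ with $K$ integral. We abbreviate $K(g,h)=\sum K_{ab}\,\xi_a(g)\xi_b(h)$, and likewise for $G$. The failure of level matching is measured by
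\begin{equation}
R(g)=K(g,g)=2\,(V_g^2-v_g^2)\quad\text{mod }2 .
\end{equation}
This is a quadratic form on $S_{\rm ab}$, and $R(gh)=R(g)+R(h)+G(g,h)$ mod 2.

{\bf The customary conditions.} As stated in \cite{IMNQ,FNVW}, these require $R=0$ on $P$, together with $2V\cdot A\in\Z$, $2A\cdot A'\in\Z$ and $2A^2\in2\Z$ for all shifts $V$ and Wilson lines $A,A'$. Equivalently, $R$ vanishes on all of $S_{\rm ab}$.

{\bf The partition function.} For integer vectors $\alpha,\beta$ let $V_\alpha=\sum\alpha_aV_a$. The gauge bosons of the worldsheet and the right-moving fermions contribute
\begin{equation}
\Theta[\alpha,\beta]=\frac{i^{-K(\alpha,\beta)}}{\eta^{16}\,\bar\eta^{4}}\sum_{p,q}(-1)^F\,
e^{\pi i(\tau p^2-\bar\tau q^2)}\;e^{2\pi i(p\cdot V_\beta-q\cdot v_\beta)} .
\end{equation}
Here $p\in\Gamma+V_\alpha$, and $q-v_\alpha$ runs over the vector and spinor classes of $\text{SO}(8)$. The usual vacuum phase is $e^{-\pi iG(\alpha,\beta)/4}$ \cite{PRRV,AFGM}. Ours differs from it by a factor whose exponent is antisymmetric in $\alpha,\beta$, and hence $\text{SL}(2,\Z)$ invariant. So, up to universal factors which cancel against the other fields, $\tau\to\tau+1$ maps $\Theta[\alpha,\beta]$ to $\Theta[\alpha,\alpha+\beta]$, and $\tau\to-1/\tau$ maps it to $\Theta[\beta,-\alpha]$. Directly from the definition,
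\begin{equation}
\Theta[\alpha+2\gamma,\beta]=(-1)^{K(\gamma,\beta)}\,\Theta[\alpha,\beta],\qquad
\Theta[\alpha,\beta+2\gamma]=(-1)^{K(\gamma,\alpha)}\,\Theta[\alpha,\beta].
\label{eq:period}
\end{equation}
The full partition function is a sum over conjugacy classes of commuting pairs in $S$,
\begin{equation}
Z=\sum_{(g,h)}\eps(g,h)\,Z_X(g,h)\,\Theta[\xi(g),\xi(h)] .
\end{equation}
The factor $Z_X$ comes from the space-time bosons and is modular covariant without phases \cite{AFGM}. The phases $\eps$ are still to be determined. In the sector $g$, a commuting element $h$ acts on a state with momenta $p,q$ as
\begin{equation}
\rho_g(h)=\pm\,\eps(g,h)\,i^{-K(g,h)}\,e^{2\pi i(p\cdot V_h-q\cdot v_h)},
\label{eq:rho}
\end{equation}
where the sign counts the oscillators reversed by $h$.

{\bf The requirements on $\boldsymbol\eps$.} Define
\begin{equation}
\omega(g,h,h')=\sum_{a,b}K_{ab}\,\xi_a(g)\,\xi_a(h)\,\xi_b(h')\quad\text{mod }2 .
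\label{eq:omega}
\end{equation}
It depends only on classes in $S_{\rm ab}$ and is symmetric in its first two arguments. We have $\xi(h)+\xi(h')=\xi(hh')+2\gamma$ with $\gamma_a=\xi_a(h)\xi_a(h')$. By the computation leading to (\ref{eq:period}), $\rho_g$ is therefore a representation of the centralizer of $g$ if and only if
\begin{equation}
\eps(g,h)\,\eps(g,h')=(-1)^{\omega(h,h',g)}\,\eps(g,hh')
\label{eq:a}
\end{equation}
for all $h,h'$ commuting with $g$. Again by (\ref{eq:period}), the two modular transformations require
\[
\eps(g,gh)=(-1)^{\omega(g,h,g)}\eps(g,h),\qquad \eps(h,g^{-1})=(-1)^{\omega(g,g^{-1},h)}\eps(g,h).
\]
Given (\ref{eq:a}), these reduce to
\begin{equation}
\eps(g,g)=1,\qquad \eps(g,h)\,\eps(h,g)=1 .
\label{eq:b}
\end{equation}
Finally, conjugate pairs describe the same boundary conditions, so
\begin{equation}
\eps(s^{-1}gs,\,s^{-1}hs)=\eps(g,h)\qquad\text{for all } s\in S .
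\label{eq:c}
\end{equation}

We call an embedding \emph{consistent} if (\ref{eq:a})--(\ref{eq:c}) have a solution. A different choice of $K$ merely redefines $\eps$. For $\omega=0$ these are the conditions on discrete torsion which follow from modular invariance and two-loop factorization \cite{Vafa,PRRV}. Under the customary conditions an upper triangular $K$ is even, so that $\omega=0$ and $\eps=1$ is a solution. We allow every solution, whether or not it factors through $S_{\rm ab}$.

\subsection{The Spectrum}

At generic radii, massless twisted states occur only in sectors $g$ of order two. They have $p^2=\frac32$, or $p^2=\hf$ and one oscillator. The scalars of the left-handed multiplets carry
\begin{equation}
q=(0,\hf,\hf),\qquad(\hf,0,\hf),\qquad(\hf,\hf,0)
\label{eq:q}
\end{equation}
in the sectors $\theta_1,\theta_2,\theta_3$. Level matching gives $\rho_g(g)=1$ on these states. A state survives if $\rho_g$ is trivial on the whole centralizer. In the standard embedding on (0-1), with $\eps=1$, each fixed torus yields one $\rep{27}$ of $\text{E}_6$ and five singlets \cite{FNVW}.

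\section{General Wilson Lines}
\label{sec:wilson}

We now prove (A): \emph{on the geometries (\ref{eq:five}), an embedding is consistent if and only if $R(g)=0$ for all $g$ of order two.}

One direction is immediate. Putting $h=h'=g$ in (\ref{eq:a}) and using (\ref{eq:b}) gives $\omega(g,g,g)=0$, which is $R(g)=0$. For the converse we first show that it suffices to write $\omega$ as a coboundary on $S$. We then show that this is possible. In this section all cochains take values in $\Z_2$.

\subsection{Solving for the Phases}

Suppose that there is a function $\mu$ on $S\times S$ with
\begin{equation}
\delta\mu(g,h,h')\equiv\mu(h,h')+\mu(gh,h')+\mu(g,hh')+\mu(g,h)=\omega(g,h,h') .
\label{eq:mu}
\end{equation}
For commuting $g,h$ define
\begin{equation}
\eps(g,h)=(-1)^{\nu(g,h)},\qquad \nu(g,h)=\mu(g,h)+\mu(h,g).
\label{eq:epsmu}
\end{equation}
Then (\ref{eq:b}) is obvious. If $h$ and $h'$ commute with $g$, expanding the coboundaries gives
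\[
\delta\mu(g,h,h')+\delta\mu(h,g,h')+\delta\mu(h,h',g)=\nu(g,h)+\nu(g,h')+\nu(g,hh').
\]
The first two terms on the left cancel by the symmetry of $\omega$. This proves (\ref{eq:a}).

To check (\ref{eq:c}), write $\tilde g=s^{-1}gs$ and $\varphi(g)=\mu(g,s)+\mu(s,\tilde g)$. Then
\[
\delta\mu(s,\tilde g,\tilde h)+\delta\mu(g,s,\tilde h)+\delta\mu(g,h,s)
=\mu(g,h)+\mu(\tilde g,\tilde h)+\varphi(g)+\varphi(h)+\varphi(gh).
\]
The left side equals $\omega(g,h,s)$, which is symmetric in $g,h$. For commuting $g,h$ the $\varphi$ terms are symmetric too. Adding the equation with $g$ and $h$ exchanged gives $\nu(\tilde g,\tilde h)=\nu(g,h)$, as required.

\subsection{Cancelling the Anomaly}

{\bf Relations on the space group.} An integer coordinate along the $j$-th plane obeys $n(gh)=n(g)+(-1)^{t_j(g)}n(h)$. Consequently
\[
\lfloor n/2\rfloor(gh)=\lfloor n/2\rfloor(g)+\lfloor n/2\rfloor(h)+\big(t_j(g)+y(g)\big)\,y(h)\quad\text{mod }2 .
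\]
Similarly, on a block $M_i$ the twists $\theta_j$ and $\theta_k$ change $(u-w)/2$ by $x$ mod 2, while $\theta_i$ does not change it mod 2. In terms of the cup product $(\ell\cup\ell')(g,h)=\ell(g)\ell'(h)$, this means
\begin{equation}
\begin{array}{lll}
\hat y=\lfloor n/2\rfloor+t_jy,\quad & \delta\hat y=y\cup(y+t_j)\quad & \text{on } L_j,\\[2pt]
\hat x=(u-w)/2, & \delta\hat x=t_i\cup x & \text{on } M_i .
\end{array}
\label{eq:hats}
\end{equation}
The first line applies to the coordinates $u$ and $w$ as well. In the commutative ring $H^*(S,\Z_2)$ we therefore have
\begin{equation}
y^2=t_jy\quad\text{on }L_j,\qquad\qquad x^2=t_jx=t_kx,\quad t_ix=0\quad\text{on }M_i .
\label{eq:relations}
\end{equation}
These relations do not hold on $S_{\rm ab}$. This is why the customary conditions can be relaxed.

{\bf The level matched forms.} An element of order two in the sector $\theta_i$ has no translation along the $i$-th plane. It has $t_i=0$ and $t_j=t_k=1$. The $y$'s of the blocks $L_i$ and the $x$'s of the blocks $M_j$, $M_k$ vanish on it. The remaining $y$'s and $x$'s take arbitrary values, and we call them \emph{free} in this sector. Hence the following quadratic forms vanish on all elements of order two:
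\begin{equation}
\begin{array}{ll}
y\,(y+t_j) & y \text{ of a block } L_j,\\[2pt]
x\,t_i,\quad x\,(x+t_j)\qquad & x \text{ of a block } M_i,\\[2pt]
y\,x & y \text{ of a block } L_i,\ \ x\text{ of a block } M_i,\\[2pt]
x'\,x & x' \text{ of a block } M_j,\ \ x\text{ of a block } M_i .
\end{array}
\label{eq:forms}
\end{equation}

These span all forms with this property. Indeed, modulo (\ref{eq:forms}) any quadratic form is a sum of
\begin{itemize}
\item products of two distinct $x$'s or $y$'s which are both free in some sector,
\item terms $yt$, with $t$ a character of $P$, and at most one term $xt_j$ for each $x$,
\item a quadratic form on $P$.
\end{itemize}
Suppose that this sum vanishes on all elements of order two. Each product of the first kind has coefficient zero, as we see in a sector where both factors are free. Each $y$ is free in two sectors, so the accompanying $t$ vanishes on two of the $\theta_i$ and is zero. The term $xt_j$ equals $x$ in the sector $\theta_i$, so it is absent. The last form vanishes on $\theta_1,\theta_2,\theta_3$ and is zero.

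{\bf Triviality of $\boldsymbol\omega$.} A level matched $R$ is thus a sum $\sum\ell\,\ell'$ of products from (\ref{eq:forms}). Two bilinear forms mod 2 with the same quadratic form differ by an alternating one, which lifts to an antisymmetric integer matrix. We may therefore choose $K=\sum\ell\otimes\ell'$ mod 2. Since squaring is additive in $H^*(S,\Z_2)$, the class of (\ref{eq:omega}) is
\begin{equation}
[\omega]=\sum\ell^2\,\ell' .
\end{equation}
Every term vanishes by (\ref{eq:relations}). In the first two lines of (\ref{eq:forms}), $\ell\ell'$ is already zero. In the third, $y^2x=y\,t_ix=0$. In the fourth, $x'^2x=x'\,t_ix=0$. Thus (\ref{eq:mu}) has a solution, and (A) is proved.

{\bf Higher genus.} The cochains (\ref{eq:hats}) depend only on the coordinates mod 4, so the argument works on the finite group $S/4\Lambda$. The cocycle $(-1)^\omega$ represents the worldsheet anomaly, since a class in $H^3(S_{\rm ab},\text{U}(1))$ is fixed by its restrictions to the subgroups of order two, and these are given by $R$. Our models are therefore orbifolds of $\mathbb R^6/4\Lambda$ by a finite group acting without anomaly. This is the general criterion for consistency on all worldsheets \cite{FV,DijkW,BT}.

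\subsection{An Example on the Factorizable Torus}

The customary conditions admit the single form $R=0$. The list (\ref{eq:forms}) admits $2^6$ forms on (0-1) and $2^{10}$ on (2-13). As an illustration on (0-1), take the standard embedding
\begin{equation}
V_1=(0,\hf,-\hf,0^5)(0^8),\qquad V_2=(\hf,0,-\hf,0^5)(0^8),
\label{eq:standard}
\end{equation}
and one Wilson line in each of the three planes:
\[
\hf(0,1,1,0^5)(0^8),\qquad \tfrac14(-1,1,-1,1^5)(0^8),\qquad \tfrac14(-1,-1,1,-1,-1,1^3)(0^8).
\]
Each has $2A^2=1$ and would customarily be discarded. But $R=\sum_jy_j(y_j+t_j)$, so the model is consistent. The three Wilson lines break $\text{E}_6$ successively to $\text{SO}(10)$, $\text{SU}(5)$ and $\text{SU}(3)\times\text{SU}(2)$, up to $\text{U}(1)$ factors, and leave $\text{E}_8'$ unbroken. This example is not meant to have three families.

\section{Counting Families}
\label{sec:counting}

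Let $N(p)$ be the number of left-handed massless multiplets with gauge momentum $p$, minus the number with momentum $-p$.

\subsection{Chirality at the Fixed Points}

{\bf Roto-translations.} This paragraph applies to all 35 geometries. The untwisted sector does not contribute to $N$. There the right movers transform with signs, so the projections are invariant under $p\to-p$. Now consider a twisted sector $g$. If no element with a different non-trivial twist commutes with $g$, the centralizer is generated by $g$ and translations. Translations do not act on $q$, so the states form $\mathcal N=2$ hypermultiplets and do not contribute either. If such an element $h$ exists, then $g^2$ and $h^2$ are translations invariant under all of $P$, and hence trivial. So $g$ and $h$ generate a copy of $P$, and $S$ is split. The 23 non-split geometries are therefore non-chiral, which is the last row of table \ref{tab:result}.

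{\bf The fixed point formula.} We return to the geometries (\ref{eq:five}). Let $\Lambda_i$ be the lattice of translations in the $i$-th plane. If $g$ belongs to the sector $\theta_i$ and $h$ is as above, the centralizer of $g$ is generated by $g$, $h$ and $\Lambda_i$. The elements $\lambda h$ with $\lambda\in\Lambda_i$ have order two, so $\rho_g$ takes the values $\pm1$.

Replacing $p$ by $-p$ multiplies $\rho_g(\lambda h)$ by $(-1)^{4V_g\cdot V_{\lambda h}}$. This factor is $-1$. Indeed, $R$ vanishes on $g$, $\lambda h$ and their product, so $G(g,\lambda h)$ is even, whereas $4v_g\cdot v_h$ is odd. Hence $p\to-p$ reverses $\rho_g(h)$ and preserves $\rho_g(\lambda)$. A state thus contributes $\rho_g(h)$ to $N(p)$ if $\rho_g$ is trivial on $\Lambda_i$, and zero otherwise. In both cases this is the average of $\rho_g(\lambda h)$ over the four classes $\lambda\in\Lambda_i/2\Lambda_i$.

These four classes label the four fixed points of $P$ on the fixed torus of $g$. Let $g_1,g_2,g_3=g_1g_2$ be the elements of $S$ which fix a given such point. We obtain
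\begin{equation}
N(p)=\frac14\sum_{\text{fixed points}}\ \sum_{i=1}^3\ \sum_{\text{states}}\rho_{g_i}(g_j).
\label{eq:index}
\end{equation}
The last sum runs over the massless states of the sector $g_i$ with momentum $p$, before projection. Either choice of $j\ne i$ gives the same result.

{\bf Fixed points with equal shifts.} By (\ref{eq:a}) and (\ref{eq:b}), $\eps(g_1,g_2)^2$ is determined by the classes of the $g_i$ in $S_{\rm ab}$. By the same equations, each $\eps(g_i,g_j)$ equals $\eps(g_1,g_2)^{\pm1}$ times a sign determined by these classes. So two fixed points with the same classes contribute equally to (\ref{eq:index}), up to one overall sign $\sigma$. This sign is the ratio of their values of $\eps(g_1,g_2)$.

{\bf Different sectors at one fixed point.} Take states $(p,q)$ and $(p',q')$ without oscillators in the sectors $g_i$ and $g_j$. Multiply the two phases (\ref{eq:rho}), and use (\ref{eq:b}) and $K+K^T=G$. Since $(p-V_{g_i})\cdot(p'-V_{g_j})$ and $(q-v_{g_i})\cdot(q'-v_{g_j})$ are integers, we find
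\begin{equation}
\rho_{g_i}(g_j)\,\rho_{g_j}(g_i)=e^{2\pi i(p\cdot p'-q\cdot q')}=e^{2\pi i(p\cdot p'-1/4)} .
\label{eq:relative}
\end{equation}
The last step uses (\ref{eq:q}).

\subsection{The Orbifold (3-1)}

A block $M_i$ has two fixed points, $(u,w)=(0,0)$ and $(1,0)\sim(0,1)$. We label them by $f_i=0,1$. The orbifold thus has eight fixed points $f=(f_1,f_2,f_3)$. The translation parts of the $g_i$ have even coordinates, so all eight have the same classes in $S_{\rm ab}$. They contribute as the origin does, up to signs $\sigma(f)$.

Move a fixed point by $\lambda/2$ with $\lambda\in\Lambda_i$. This preserves $g_i$ and replaces $g_j$ by $\lambda g_j$. Since $\xi(\lambda)=0$, equation (\ref{eq:a}) shows that $\sigma$ is multiplied by $\eps(g_i,\lambda)$, and that this is a character of $\Lambda_i$. Such moves change $f_j$ and $f_k$ arbitrarily. Writing $\sigma=(-1)^{\phi}$, we conclude that $\phi$ is affine in $(f_j,f_k)$ for each value of $f_i$.

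This holds for $i=1,2,3$. Hence the polynomial $\phi$ contains no product of different variables, and
\begin{equation}
\sum_f\sigma(f)\in\{0,\pm8\}.
\end{equation}
By (\ref{eq:index}), \emph{every $N(p)$ is even}. We have used only (\ref{eq:a})--(\ref{eq:c}). So no consistent model on (3-1) has three families, under any subgroup of its gauge group.

\subsection{The Orbifold (2-13)}
\label{sec:213}

Write the elements of $S$ as $(\theta;u,w,n)$, with $u,w,n\in\Z^2$ and $u=w$ mod 2. The sixteen fixed points are at $(f,0,n/2)$ with $f,n\in\{0,1\}^2$, and
\begin{equation}
g_1=(\theta_1;0,0,n),\qquad g_2=(\theta_2;2f,0,n),\qquad g_3=(\theta_3;2f,0,0).
\end{equation}
The classes of the $g_i$ in $S_{\rm ab}$ do not depend on $f$.

{\bf The signs.} Introduce the translations
\[
c=(f,f,0),\qquad \bar c=(f,-f,0),\qquad e=c\,\bar c=(2f,0,0),\qquad d=(0,0,n).
\]
Conjugation by $\theta_1$ exchanges $c$ with $\bar c$ and inverts $d$. Using (\ref{eq:a}), then (\ref{eq:c}), and then (\ref{eq:b}) and (\ref{eq:a}), we get
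\[
\eps(d,e)=(-1)^{K(c,d)}\eps(d,c)\,\eps(d,\bar c)=(-1)^{K(c,d)}\eps(d,c)\,\eps(d^{-1},c)=(-1)^{G(c,d)} .
\]
Now $g_1=d\theta_1$, $g_2=e\,d\theta_2$ and $\xi(e)=0$. The sign of the point $(f,n)$ relative to $(0,n)$ is therefore
\begin{equation}
\sigma(f,n)=\eps(g_1,e)=(-1)^{G(c,d)}\,\eps(\theta_1,e).
\label{eq:sigma}
\end{equation}

For the rest of this subsection we impose the customary conditions, so that $G$ is even. Then $\sigma$ is a character in $f$ which does not depend on $n$. If it is non-trivial, the spectrum is non-chiral. If it is trivial, the sum over $f$ cancels the factor $\frac14$ in (\ref{eq:index}), leaving a sum over the four points $(0,n)$. We need only consider this case.

{\bf Quark doublets.} Let $\varpi$ be the highest weight of $(\rep3,\rep2)$, with $\varpi^2=\frac23+\hf=\frac76$. Larger representations containing this weight are too heavy to be massless. A twisted quark doublet thus has no oscillator, and corresponds to a momentum
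\begin{equation}
p=\varpi+r,\qquad r^2=\tfrac13,
\end{equation}
with $r$ orthogonal to the roots of $\text{SU}(3)\times\text{SU}(2)$. A coset $\Gamma+V_g$ contains at most one such vector, because $(r-r')^2\le\frac43<2$.

For two such vectors, in sectors $g$ and $g'$, the number $4p\cdot p'=\frac{14}3+4r\cdot r'$ is an integer between $\frac{10}3$ and 6. Since $G$ is even, it has the parity of $4v_g\cdot v_{g'}$, which is odd exactly when the twists differ. Hence
\begin{equation}
\begin{array}{ll}
\text{different twists:} & p\cdot p'=\frac54,\quad r\cdot r'=\frac1{12},\\[3pt]
\text{equal twists:} & p=p'\quad\text{or}\quad r\cdot r'=-\frac16 .
\end{array}
\label{eq:angles}
\end{equation}

{\bf The sectors $\boldsymbol{\theta_1}$ and $\boldsymbol{\theta_2}$.} The elements $g_1$ and $g_2$ run over eight classes, which form an affine subspace of $S_{\rm ab}$. Let $\Sigma$ be the subset of those whose coset contains a quark doublet. Each element of $\Sigma$ contributes $\pm1$ to the net number of quark doublets.

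We claim that $\Sigma$ is closed under sums of three elements. Let $p,p',p''$ be the three momenta. The coset belonging to the sum contains all combinations $p\pm p'\pm p''$. If two of the momenta coincide, it contains the third, and we are done. Otherwise there are two cases.

Suppose first that $p,p'$ have one twist and $p''$ has the other. Then (\ref{eq:angles}) gives
\[
(r+r'-r'')^2=1-\tfrac13-\tfrac16-\tfrac16=\tfrac13 ,
\]
so $p+p'-p''$ is a quark doublet in the required coset.

Suppose instead that all three have the same twist. Then (\ref{eq:angles}) gives $r+r'+r''=0$, so that $2(p+p'+p'')=6\varpi$. Take $h$ with a different non-trivial twist. The product of $2(p+p'+p'')$ with $2V_h$ is a sum of three odd numbers. But $6\varpi$ lies in the root lattice of the unbroken $\text{SU}(3)\times\text{SU}(2)$, so $6\varpi\cdot2V_h$ is even. This case cannot occur.

Thus $\Sigma$ is empty or an affine subspace over $\Z_2$, and $|\Sigma|\in\{0,1,2,4,8\}$.

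{\bf The sector $\boldsymbol{\theta_3}$.} At all four points $g_3=\theta_3$. If its coset contains a quark doublet, the contribution is $\sum_n\rho_{\theta_3}(d\theta_1)$. Since $\rho_{\theta_3}$ is a character, this is $0$ or $\pm4$.

The total is therefore even unless $|\Sigma|=1$. In that case it is $\pm1$ if the sector $\theta_3$ contributes nothing. Otherwise the four terms from $\theta_3$ are equal, and one of them sits at the same fixed point as the single element of $\Sigma$. By (\ref{eq:relative}) and $p\cdot p'=\frac54$ the two signs agree, and the total is $\pm5$. \emph{The net number of quark doublets is even, $\pm1$ or $\pm5$, and never $\pm3$.}

Only the fact that $\Gamma$ is even and self-dual has entered, so the argument covers both heterotic strings. This completes the proof of (B).

\section{Standard Model with Three Families}
\label{sec:model}

Equation (\ref{eq:sigma}) shows how to evade the obstruction on (2-13). By (A), the numbers $G(c,d)$ need not be even. If they form a non-degenerate pairing mod 2, the sum over $f$ selects a single value of $n$. Four of the sixteen fixed points then remain, and the twelve families of the standard embedding become three.

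\subsection{The Gauge Embedding}

We keep the shifts (\ref{eq:standard}). The two blocks $L_3$ carry Wilson lines $A_1,A_2$, and the two blocks $M_3$ carry Wilson lines $C_1,C_2$:
\begin{equation}
\begin{array}{ll}
A_1=\frac14(1,1,1,3,-1,1,1,1)(0^8),\quad & A_2=(0^3,\hf,-\hf,0^3)(0,\hf,-\hf,0^5),\\[4pt]
C_1=(0^3,1,0^4)(0^8), & C_2=(0^3,\hf,-\hf,0^3)(\hf,-\hf,0^6).
\end{array}
\label{eq:model}
\end{equation}
Twice each of these vectors lies in the $\text{E}_8\times\text{E}_8'$ lattice, and all are orthogonal to $V_1$ and $V_2$. The only non-zero block of $G$, in the order $A_1,A_2,C_1,C_2$, is
\begin{equation}
\begin{pmatrix}4&2&3&2\\2&4&2&1\\3&2&4&2\\2&1&2&4\end{pmatrix},
\qquad\text{so that}\qquad R=y_1x_1+y_2x_2 .
\end{equation}
The customary conditions are violated, since $2A_1\cdot C_1=\frac32$ and $2A_2\cdot C_2=\hf$. But $R$ is of the type (\ref{eq:forms}), and the embedding is consistent.

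We take $K$ upper triangular. Then $\omega=\sum_m y_m\cup y_m\cup x_m$, with $m=1,2$. By (\ref{eq:hats}), a solution of (\ref{eq:mu}) is
\begin{equation}
\mu(g,h)=\sum_{m=1}^2\Big(\hat y_m(g)\,x_m(h)+y_m(g)\,\hat x_m(h)\Big).
\label{eq:mumodel}
\end{equation}
Equations (\ref{eq:standard}), (\ref{eq:model}), (\ref{eq:mumodel}) and (\ref{eq:epsmu}) define the model completely.

\subsection{The Massless Spectrum}

{\bf Gauge group.} Let $\mathsf e_1,\dots,\mathsf e_8$ be the unit vectors of the first $\text{E}_8$. The Wilson line $C_1$ removes its spinorial roots. Of the remaining roots, $A_2$ and $C_2$ keep $\pm\mathsf e_4\pm\mathsf e_5$ and those which involve neither $\mathsf e_4$ nor $\mathsf e_5$. Finally $A_1$ keeps only
\[
\pm(\mathsf e_4-\mathsf e_5)\qquad\text{and}\qquad \mathsf e_a-\mathsf e_b,\quad a,b\in\{1,2,3,6,7,8\}.
\]
These are the roots of $\text{SU}(2)\times\text{SU}(6)$. The shifts $V_1,V_2$ break $\text{SU}(6)$ to the $\text{SU}(3)$ with $a,b\in\{6,7,8\}$. The hidden parts of $A_2$ and $C_2$ act like a standard embedding and leave $\text{E}_6'$. The gauge group is
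\begin{equation}
\text{SU}(3)\times\text{SU}(2)\times\text{U}(1)^5\times\text{E}_6'\times\text{U}(1)'^2 .
\end{equation}
As hypercharge we take $Y=(0^3,-\hf,-\hf,\frac13,\frac13,\frac13)(0^8)$, and we call $-\mathsf e_6,-\mathsf e_7,-\mathsf e_8$ the weights of the $\rep3$. This $Y$ lies in the usual $\text{SU}(5)\subset\text{E}_6$ and has $2Y^2=\frac53$.

{\bf Untwisted sector.} The broken roots of $\text{SU}(6)$ give matter. The $i$-th plane has one triplet pair $\pm(\mathsf e_i-\mathsf e_a)$ with $a=6,7,8$, and two singlets $\pm(\mathsf e_j-\mathsf e_k)$. There is no hidden matter, because the shifts have no hidden part.

{\bf Sectors $\boldsymbol{\theta_1}$ and $\boldsymbol{\theta_2}$.} The sector $\theta_1$ has four fixed tori, $g=(\theta_1;0,0,n)$ with $n\in\{0,1\}^2$. The translations $(2f,0,0)$ commute with $g$ and carry no gauge shift. By (\ref{eq:mumodel}) they act as $(-1)^{f\cdot n}$. Only $n=0$ survives. For $g=\theta_1$ both $\nu(g,\cdot)$ and $K(g,\cdot)$ vanish, so the projections are those of the standard embedding. We obtain one $\rep{27}$ and five singlets. The sector $\theta_2$ works in the same way, with the translations $(0,2f,0)$.

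{\bf Sector $\boldsymbol{\theta_3}$.} Here $g=(\theta_3;u,w,0)$. Let $d_1,d_2$ be the unit translations in the third plane. The element $d_m^2$ carries no gauge shift and acts as $(-1)^{x_m(g)}$. So there are no massless states unless $u$ and $w$ are even. This leaves four fixed tori, $g=(\theta_3;2f,0,0)$ with $f\in\{0,1\}^2$.

Their centralizers are generated by $g$, $\theta_1$, $d_1$ and $d_2$. The element $\theta_1$ acts as in the standard embedding, while
\begin{equation}
\rho_g(d_m)=(-1)^{f_m}\,e^{2\pi i\,p\cdot A_m}.
\end{equation}
The exponential is a sign, because $2A_m\in\Gamma$ is orthogonal to $V_1$ and $V_2$. Each state of a standard fixed torus therefore survives on exactly one of the four tori. Together they again give one $\rep{27}$ and five singlets.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{c||c|c|c|c||c}
representation & untwisted & $\theta_1$ & $\theta_2$ & $\theta_3$ & sum\\
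\hline\hline
$(\rep3,\rep2)_{1/6}$ & 0&1&1&1&3\\
$(\overline{\rep3},\rep1)_{-2/3}$ & 0&1&1&1&3\\
$(\rep1,\rep1)_{1}$ & 0&1&1&1&3\\
\hline
$(\overline{\rep3},\rep1)_{1/3}$ & 3&2&2&2&9\\
$(\rep3,\rep1)_{-1/3}$ & 3&1&1&1&6\\
\hline
$(\rep1,\rep2)_{-1/2}$ & 0&2&2&2&6\\
$(\rep1,\rep2)_{1/2}$ & 0&1&1&1&3\\
\hline
$(\rep1,\rep1)_{0}$ & 6&7&7&7&27
\end{tabular}
\end{center}
\caption{Massless matter of the model on (2-13), without the dilaton and the geometric moduli. All states are singlets of $\text{E}_6'$.}
\label{tab:spectrum}
\end{table}

The result is collected in table \ref{tab:spectrum}. There are three families, one from each twisted sector, together with three pairs of Higgs doublets and six vector-like pairs of colour triplets. No massless state has exotic fractional charge. This proves (C).

As a check, (\ref{eq:index}) and (\ref{eq:sigma}) give the same chiral spectrum, with $\sigma=(-1)^{f\cdot n}$. It is $\frac1{16}$ of that of the standard embedding on (0-1). In particular the four-dimensional gauge anomalies cancel, and hypercharge is not anomalous.

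\section{Outlook}
\label{sec:outlook}

For shift embeddings at level one, the list of $\Z_2\times\Z_2$ geometries with three families is now complete. Two chiral geometries were missing from the searches, for different reasons. On (3-1) the obstruction is geometric. On (2-13) it came from conditions that string theory does not require.

This has a practical consequence even for the factorizable torus. A search which imposes the customary conditions covers only one of the 64 quadratic forms allowed there. The others need no new machinery beyond the signs (\ref{eq:epsmu}) in the projections. The relation $y^2=t_jy$ uses only a direction on which the point group acts by signs. We therefore expect additional Wilson lines for other point groups, such as $\Z_6$-II, but we have not shown this.

Some questions remain. We have not determined the exact consistency conditions on the seven lattices outside (\ref{eq:five}). This does not affect table \ref{tab:result}, since all seven already have three-family models. Embeddings which reduce the rank were not considered. Our statements refer to the space group, and different space groups can give the same spectrum \cite{PRRV}. We do not know whether the model of section \ref{sec:model} is dual to a customary model on another geometry. Finally, that model is given at the orbifold point. Making it realistic would require a vacuum in which the triplets, the extra doublets and the extra $\text{U}(1)$ bosons are heavy, and we have not looked for one.

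\end{document}
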